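\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\width}{width}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cl}{\mathrm{c}}
\newcommand{\Sph}{\mathrm{S}^n}
\newcommand{\Ahat}{\widehat{\mathrm{A}}}
\newcommand{\Curv}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}

\title{The long neck principle with mean curvature\\
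via a conformal deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the long neck theorem of Cecchini and Zeidler, a sharp
distance estimate for compact spin manifolds in terms of scalar and mean
curvature. The proof involves no boundary value problem. An explicit conformal
change in a collar converts the mean curvature bound into a potential which blows
up at the boundary, and the manifold can then be closed up with an arbitrary
metric. It remains to apply the Lichnerowicz formula and the Atiyah--Singer
theorem on a closed manifold. The borderline case, previously treated by an
analysis of extremal spinors, is removed by cutting off the map. The same
conformal change also yields sharp estimates for collars and bands.
\end{abstract}

\tableofcontents

\section{Introduction}

The Dirac operator gives quantitative as well as topological information about
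positive scalar curvature. A basic example is the theorem of Llarull~\cite{Ll}, by
which a closed spin $n$-manifold with $\scal>n(n-1)$ has no area non-increasing
map of non-zero degree to the unit sphere $\Sph$. As part of his program on metric
inequalities, Gromov~\cite{Gr18,Gr23} asked what remains of this on a manifold
with boundary. The sharp form of his question reads as follows.

\begin{conj}[{Long neck problem, see \cite[Conjecture~1.1]{CZ}}]\label{conj}
On a compact connected Riemannian $n$-manifold $M$ with $\scal\geq n(n-1)$, every
smooth area non-increasing map to $\Sph$ which is locally constant up to distance
$\pi/n$ from $\partial M$ has degree zero.
\end{conj}

Cecchini~\cite{Ce} obtained the bound $\pi/n$ for strictly area decreasing maps on
spin manifolds. Cecchini and Zeidler~\cite{CZ} then proved
Conjecture~\ref{conj} for spin manifolds of even dimension, as a consequence of a
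sharp relation between the length of the neck and the mean curvature $H_g$ of the
boundary. Their proof imposes a chiral boundary condition on a Dirac operator with
a potential $\psi$. It draws on the elliptic theory of B\"ar and
Ballmann~\cite{BB}, on a splitting theorem to compute the index, on a spectral
estimate involving the Dirac operator of the boundary, and on a study of the case
of equality in that estimate. The extensions to odd dimensions by Shi~\cite{Sh}
and to foliations by Chen and Su~\cite{CS} also go through boundary value
problems.

In this article, we show that the long neck theorem of~\cite{CZ} needs none of
these four ingredients. The estimate of~\cite{CZ} is governed by the two functions
\begin{equation}\label{eq:Q}
  Q(g,\psi)\coloneqq\frac{n}{4(n-1)}\scal_g+\psi^2-|\dd\psi|_g
  \quad\text{on $M$,}\qquad\qquad
  \psi+\frac n2H_g\quad\text{on $\partial M$.}
\end{equation}
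Our main observation is that the second one is already visible in the conformal
behavior of the first. If $v$ is an increasing convex function of the outward
normal coordinate, then the substitution
\[
  (g,\psi)\longmapsto\Bigl(v^{-2}g,\ v\psi+\frac n2v'\Bigr)
\]
adds to $Q$ a positive multiple of $\psi+\frac n2H_g$, up to rescaling. When this
quantity is positive, we can spend the gain on making the potential infinite at the
boundary. A large potential outweighs any bounded scalar curvature, so the metric
may then be continued to the double of $M$ in any way at all. Thus the mean
curvature is disposed of before spinors are introduced.

\subsection{Length of the neck}

A smooth map $\Phi$ is \emph{area non-increasing} if $\Lambda^2\dd\Phi$ has norm at
most $1$ everywhere. We normalize the mean curvature so that it equals $1$ on the
boundary of the Euclidean unit ball. Our aim is a new proof of the following
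result, which is~\cite[Theorem~1.4]{CZ}.

\begin{thm}[see Section~\ref{sec:neck}]\label{thm:neck}
Let $n\geq2$ be even, let $0<l<\pi/n$, and let $(M,g)$ be a compact connected
$n$-dimensional Riemannian spin manifold with $\partial M\neq\emptyset$ such that
\[
  \scal_g\geq n(n-1),\qquad H_g\geq-\tan(nl/2).
\]
Then every smooth area non-increasing map $\Phi\colon M\to\Sph$ with
$\dist_g(\supp(\dd\Phi),\partial M)\geq l$ has degree zero.
\end{thm}

The statement is sharp by~\cite[Proposition~5.2]{CZ}. It includes the borderline
case in which the distance equals $l$. This case needs no separate analysis,
because a small change of $\Phi$ always makes the neck longer
(Lemma~\ref{lem:longer}). Since $H_g$ is bounded below, taking $l$ close to $\pi/n$
gives the following.

\begin{cor}
Conjecture~\ref{conj} holds for spin manifolds of even dimension.
\end{cor}

Sections~\ref{sec:closing}--\ref{sec:neck} contain the entire proof of
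Theorem~\ref{thm:neck}. They use no result from~\cite{CZ}, and the only index
theorem they need is that of Atiyah and Singer for closed manifolds.

\subsection{Estimates of collars and bands}

The conformal change applies equally to the other two distance estimates
of~\cite{CZ}. A closed even-dimensional spin manifold has \emph{infinite
$\Ahat$-area} if it carries Hermitian bundles with metric connections of
arbitrarily small curvature for which the twisted Dirac operator has non-zero
index. By compactness, this does not depend on the metric.

\begin{thm}[{\cite[Theorem~1.7]{CZ}; see Section~\ref{sec:further}}]\label{thm:collar}
Let $(M,g)$ be a compact connected spin manifold of even dimension $n$ with
$\scal_g>0$, whose double has infinite $\Ahat$-area. Suppose that
$H_g\geq-\sqrt\kappa\tan(\sqrt\kappa\,nl/2)$, where $\kappa>0$ and
$0<l<\pi/(\sqrt\kappa\,n)$. Then every open geodesic collar of $\partial M$ on
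which $\scal_g\geq\kappa n(n-1)$ has width at most $l$.
\end{thm}

A \emph{band} is a compact manifold $V$ whose boundary components are divided into
two groups $\partial_-V$ and $\partial_+V$, and its \emph{width} is the distance
between them. An odd-dimensional spin band has \emph{infinite vertical
$\Ahat$-area} if it carries bundles of arbitrarily small curvature for which the
twisted Dirac operator of $\partial_-V$ has non-zero index. This class contains the
$\Ahat$-overtorical bands of~\cite[Theorem~1.9]{CZ}; see~\cite[Section~7]{CZ}. The
two cases of that theorem correspond to $l_-=l_+$ and $l_-=0$ below.

\begin{thm}[see Section~\ref{sec:further}]\label{thm:band}
Let $(V,g)$ be a spin band of odd dimension $n\geq3$ and infinite vertical
$\Ahat$-area. Suppose that $\scal_g\geq n(n-1)$ and that $H_g\geq-\tan(nl_\pm/2)$
on $\partial_\pm V$, where $0\leq l_\pm<\pi/n$. Then $\width(V,g)\leq l_-+l_+$.
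\end{thm}

\subsection{Related work and scope}

The spinorial part of our argument, in Section~\ref{sec:index}, is assembled from
known ideas. The deformation of Llarull's operator by an odd endomorphism is due
to Zhang~\cite{Zh}. Potentials built from distance functions were used by
Zeidler~\cite{Ze} and Cecchini~\cite{Ce}, and the latter obtained the sharp
constant from Friedrich's inequality~\cite{Fr}. We take the quantities
\eqref{eq:Q} and the tangent potential from~\cite{CZ}. Passing to a closed double
goes back to Gromov and Lawson~\cite{GL83}. It was combined with Zhang's
deformation in~\cite{LSWZ}, where mean curvature plays no role. Potentials which
blow up at a boundary are familiar from Gromov's $\mu$-bubbles~\cite{Gr23}.

The closest precedent for Section~\ref{sec:closing} is the doubling of positive
scalar curvature metrics along a mean convex boundary~\cite{GL80,BH}, which B.~Liu
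and D.~Liu~\cite{LL} applied to Llarull's theorem. That construction does not cover
the negative mean curvature allowed here. To our knowledge, the new ingredients are
the conformal deformation of the pair $(g,\psi)$ in Section~\ref{sec:closing} and
the reduction in Lemma~\ref{lem:longer}. The deformation needs a strict inequality
at the boundary, and we do not reprove the rigidity theorems for warped products
in~\cite{CZ}.

\section{Closing up the boundary}\label{sec:closing}

In this section, we trade the mean curvature for a large potential. No spin
structure is involved.

Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq2$ with boundary,
and put $x\coloneqq\dist_g(\,\cdot\,,\partial M)$. We write
$\Delta=\operatorname{div}\operatorname{grad}$, so that $-\Delta x=(n-1)H_g$ along
$\partial M$. For a locally Lipschitz function $\psi$, the function $Q(g,\psi)$ in
\eqref{eq:Q} is defined almost everywhere, and inequalities involving it are meant
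in this sense. We will use the standard formula
\begin{equation}\label{eq:conformal}
  \scal_{v^{-2}g}=v^2\scal_g+2(n-1)\,v\Delta v-n(n-1)|\dd v|_g^2 .
\end{equation}

\begin{lem}\label{lem:blowup}
Let $\psi\colon M\to[0,\infty)$ be Lipschitz with $\psi+\frac n2H_g>0$ on
$\partial M$, and let $a>0$. Then there are a smooth function $v\geq1$ on $M$ and a
locally Lipschitz function $\tilde\psi\geq0$ on the interior of $M$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $v=1$ and $\tilde\psi=\psi$ on $\{x\geq a\}$;
  \item $\tilde\psi\to\infty$ as $x\to0$;
  \item $Q(v^{-2}g,\tilde\psi)\geq v^2\,Q(g,\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $t\coloneqq-x$. After decreasing $a$, the function $t$ is smooth on the collar
$C\coloneqq\{x\leq a\}$, and there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
  (n-1)\psi+\frac n2\Delta t\geq\delta\quad\text{on $C$.}
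\end{equation}
We choose two functions $b$ and $v$ of the variable $t$. Let
$\beta\colon[-a,0]\to[0,1]$ be smooth and non-decreasing, equal to $0$ on
$[-a,-a/2]$ and to $1$ near $0$, and let $b\coloneqq\beta/|t|$. Then $b,b'\geq0$.
The function $b'-b^2$ vanishes on $[-a,-a/2]$ and near $0$, so it is bounded above
by some $K>0$. Let $\eta\colon[-a,0]\to\R$ be smooth and convex, with $\eta=0$ near
$-a$ and $\eta'\geq K/\delta$ on $[-a/2,0]$. Then $v\coloneqq e^\eta$ satisfies
\begin{equation}\label{eq:v}
  v\geq1,\qquad v'\geq0,\qquad v''\geq0,\qquad \delta v'\geq v\,(b'-b^2).
\end{equation}
Extend these functions by $b=0$ and $v=1$ outside $C$, and define
\[
  \varphi\coloneqq\psi+b,\qquad
  \tilde\psi\coloneqq v\varphi+\frac n2v',\qquad
  \tilde g\coloneqq v^{-2}g .
\]
Then (i) and (ii) hold, and (iii) only has to be checked on $C$. There we use
\eqref{eq:conformal}, the identity $|\cdot|_{\tilde g}=v|\cdot|_g$ for covectors,
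and the non-negativity of $\varphi,b',v',v''$ to obtain
\begin{align*}
  \tfrac{n}{4(n-1)}\scal_{\tilde g}
    &=\tfrac{n}{4(n-1)}v^2\scal_g+\tfrac n2vv'\Delta t+\tfrac n2vv''
      -\tfrac{n^2}4(v')^2,\\
  \tilde\psi^2&=v^2\varphi^2+n\,vv'\varphi+\tfrac{n^2}4(v')^2,\\
  -|\dd\tilde\psi|_{\tilde g}
    &\geq-v^2\bigl(|\dd\psi|_g+b'\bigr)-vv'\varphi-\tfrac n2vv''.
\end{align*}
In the sum of these three lines, the terms with $v''$ and $(v')^2$ cancel. Since
$\varphi\geq\psi$ and $\varphi^2\geq\psi^2+b^2$, what is left gives
\[
  Q(\tilde g,\tilde\psi)\geq v^2Q(g,\psi)-v^2(b'-b^2)
     +vv'\Bigl((n-1)\psi+\frac n2\Delta t\Bigr).
\]
By \eqref{eq:delta} and \eqref{eq:v}, the right-hand side is at least
$v^2Q(g,\psi)$.
\end{proof}

Let $X=M\cup_{\partial M}M^-$ be the double of $M$, with the smooth structure given
by the geodesic collar. Sets such as $\{x\geq a\}$ always lie in the half $M$.

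\begin{prop}\label{prop:double}
In the situation of Lemma~\ref{lem:blowup}, suppose that $Q(g,\psi)\geq c$ for a
constant $c>0$. Then $X$ carries a smooth metric $\hat g$ and a Lipschitz function
$\hat\psi$ which agree with $g$ and $\psi$ on $\{x\geq a\}$ and satisfy
$Q(\hat g,\hat\psi)\geq c$ on all of $X$.
\end{prop}

\begin{proof}
The metric $v^{-2}g$ is smooth up to $\partial M$. Let $\hat g$ be any smooth
extension of it to $X$, and then choose $m>\max\psi$ so large that
$\frac{n}{4(n-1)}\scal_{\hat g}+m^2\geq c$ on $X$. Put
$\hat\psi\coloneqq\min(\tilde\psi,m)$ in the interior of $M$ and
$\hat\psi\coloneqq m$ on $M^-$. By (ii), $\hat\psi$ is constant near $\partial M$,
so it is Lipschitz. On the open set $\{\hat\psi<m\}$, the required inequality
follows from (iii) and $v\geq1$. On the set $\{\hat\psi=m\}$, we have
$\dd\hat\psi=0$ almost everywhere, and it follows from the choice of $m$.
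\end{proof}

\section{Index theory on closed manifolds}\label{sec:index}

In this section, we prove the vanishing result that will be applied to the double.

Let $(X,g)$ be an $n$-dimensional spin manifold without boundary, with complex
spinor bundle $S$ and Clifford multiplication $\cl$. All coefficient bundles are
Hermitian and carry metric connections. For such a bundle $W$, the twisted Dirac
operator $D_W$ satisfies the Lichnerowicz formula~\cite[Theorem~II.8.17]{LM}
\begin{equation}\label{eq:Lich}
  D_W^2=\nabla^*\nabla+\frac{\scal_g}4+\Curv^W,\qquad
  \Curv^W=\sum_{i<j}\cl(e_i)\cl(e_j)\otimes R^W(e_i,e_j).
\end{equation}
We write $|\Curv^W|$ for the pointwise operator norm. The Cauchy--Schwarz inequality
gives $|\nabla u|^2\geq\frac1n|D_Wu|^2$. Inserting this into \eqref{eq:Lich} yields
Friedrich's estimate
\begin{equation}\label{eq:Friedrich}
  \|D_Wu\|^2\geq\frac n{n-1}\int_X\Bigl(\frac{\scal_g}4-|\Curv^W|\Bigr)|u|^2
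\end{equation}
for compactly supported sections $u$ of Sobolev class $\mathrm H^1$. If $X$ is
closed and $n$ is even, then $S=S^+\oplus S^-$, and the Atiyah--Singer
theorem~\cite[Theorem~III.13.10]{LM} computes the index of the chiral part of $D_W$
as
\begin{equation}\label{eq:AS}
  \ind D_W=\int_X\Ahat(X)\wedge\ch(W).
\end{equation}

\begin{prop}\label{prop:vanishing}
Let $X$ be closed, connected and even-dimensional. Let $E$ and $F$ be bundles over
$X$ with a parallel unitary isomorphism $\tau\colon E|_U\to F|_U$ over a non-empty
open set $U$, and let $\psi$ be a real Lipschitz function with
$\supp\psi\subset U$. Suppose that
\begin{equation}\label{eq:hyp}
  Q(g,\psi)\geq\frac n{n-1}\,|\Curv^{E\oplus F}|\quad\text{on $X$,}
\end{equation}
with strict inequality on $U$. Then $\ind D_E=\ind D_F$.
\end{prop}

\begin{proof}
Write $D=D_{E\oplus F}$ and $\Curv=\Curv^{E\oplus F}$, and let $\gamma$ be the
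grading operator of $S$. We grade $S\otimes(E\oplus F)$ by
$\gamma\otimes\operatorname{diag}(1,-1)$, so that $D$ is odd and has index
$\ind D_E-\ind D_F$. Over $U$, the endomorphism
\[
  \sigma\coloneqq\gamma\otimes\begin{pmatrix}0&\tau^*\\ \tau&0\end{pmatrix}
\]
is an odd, parallel, self-adjoint involution which anti-commutes with Clifford
multiplication. Hence $D+\psi\sigma$ is odd and self-adjoint on $\mathrm H^1$. It
has the same index as $D$, because $\psi\sigma\colon\mathrm H^1\to\mathrm L^2$ is
compact. It therefore suffices to show that its kernel is zero.

Let $u\in\mathrm H^1$ satisfy $Du+\psi\sigma u=0$. From
$D\psi\sigma+\psi\sigma D=\cl(\dd\psi)\sigma$ and \eqref{eq:Friedrich}, we get
\[
  0=\|Du\|^2+\int_X\psi^2|u|^2+\langle\cl(\dd\psi)\sigma u,u\rangle
   \geq\int_X\Bigl(Q(g,\psi)-\frac n{n-1}|\Curv|\Bigr)|u|^2 .
\]
Thus $u=0$ on $U$, and so $Du=-\psi\sigma u=0$ on all of $X$. Near $X\setminus U$
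the function $\psi$ vanishes, so \eqref{eq:hyp} says that $\scal_g/4\geq|\Curv|$
there. Now \eqref{eq:Lich} gives $\nabla u=0$. Hence $|u|$ is constant, and since
it vanishes on $U$, we have $u=0$.
\end{proof}

\section{The long neck principle}\label{sec:neck}

In this section, we prove Theorem~\ref{thm:neck}. We first show that its hypothesis
on the length of the neck may be assumed to be strict.

\begin{lem}\label{lem:longer}
Let $M$, $\Phi$ and $l$ be as in Theorem~\ref{thm:neck}. For all small
$\varepsilon>0$, there is a smooth area non-increasing map $M\to\Sph$ of the same
degree as $\Phi$ which takes only finitely many values on $\{x<l+\varepsilon\}$.
\end{lem}

\begin{proof}
We view $\Sph$ as a subset of $\R^{n+1}$. The set $Z\coloneqq\Phi(\partial M)$ is
finite. A shortest path from a point of $N\coloneqq\{x<l+3\varepsilon\}$ to
$\partial M$ stays in $N$, and $\dd\Phi$ vanishes on it except on an initial segment
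of length at most $3\varepsilon$. Since $|\dd\Phi|$ is Lipschitz, it follows that
$|\dd\Phi|=O(\varepsilon)$ on $N$. Integrating along the same paths shows that
$\Phi(N)$ lies within distance $O(\varepsilon^2)$ of $Z$. For small $\varepsilon$,
the point of $Z$ nearest to $\Phi$ thus defines a locally constant map
$q\colon N\to Z$ with $|\Phi-q|=O(\varepsilon^2)$, and $q=\Phi$ on $\{x<l\}$.

By smoothing a piecewise linear function of $x$, choose a smooth
$\theta\colon M\to[0,1]$ supported in $N$, with $\theta=1$ on
$\{x\leq l+\varepsilon\}$ and $|\dd\theta|\leq1/\varepsilon$. For $s\in[0,1]$, put
\[
  G_s\coloneqq\Phi+s\theta\,(q-\Phi),\qquad\Phi_s\coloneqq G_s/|G_s| .
\]
As $|G_s|=1+O(\varepsilon^2)$, this is a well-defined homotopy. It is stationary
near $\partial M$, so $\deg\Phi_1=\deg\Phi$. On $N$, we have
$\dd G_1=(1-\theta)\,\dd\Phi+(q-\Phi)\,\dd\theta=O(\varepsilon)$, and hence
$|\dd\Phi_1|\leq1$ for small $\varepsilon$. Outside $\supp\theta$, we have
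$\Phi_1=\Phi$. Thus $\Phi_1$ is area non-increasing, and it equals $q$ on
$\{x<l+\varepsilon\}$.
\end{proof}

Next we recall two facts from Llarull's argument~\cite{Ll}. Let $\Sigma^\pm$ be the
half-spinor bundles of $\Sph$, where $n$ is even. The forms $\ch(\Sigma^\pm)$ are
invariant under rotations, so they have components only in degrees $0$ and $n$. The
two bundles have equal rank. Therefore
$\omega\coloneqq\ch(\Sigma^+)-\ch(\Sigma^-)$ is an $n$-form, and
by~\cite[Proposition~III.11.24]{LM},
\begin{equation}\label{eq:omega}
  \int_{\Sph}\omega=\pm\chi(\Sph)=\pm2 .
\end{equation}
Moreover, the curvature of $\Sigma^+\oplus\Sigma^-$ on two orthogonal vectors
$\xi,\zeta$ is $\pm\frac12\cl(\xi)\cl(\zeta)$, which has norm $\frac12|\xi||\zeta|$.
Let $\Phi$ be area non-increasing, and choose an orthonormal basis $(e_i)$ whose
images under $\dd\Phi$ are orthogonal. Then each summand of the curvature term in
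\eqref{eq:Lich} has norm at most $\frac12$, so
\begin{equation}\label{eq:Llarull}
  \bigl|\Curv^{\Phi^*(\Sigma^+\oplus\Sigma^-)}\bigr|\leq\frac{n(n-1)}4 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:neck}]
By Lemma~\ref{lem:longer}, we may assume that $\Phi$ takes only finitely many values
on $N\coloneqq\{x<L'\}$ for some $L'>l$. Choose $L$ with $l<L<\min(L',\pi/n)$, and
choose $0<r<n/2$ so close to $n/2$ that $r\tan(rL)>\frac n2\tan(nl/2)$. Define
\begin{equation}\label{eq:psi}
  \psi\coloneqq r\tan\bigl(r\max(L-x,0)\bigr).
\end{equation}
Since $x$ is $1$-Lipschitz, $|\dd\psi|\leq r^2+\psi^2$. The curvature bounds thus
give
\[
  Q(g,\psi)\geq c\coloneqq\frac{n^2}4-r^2>0\quad\text{on $M$,}\qquad
  \psi+\frac n2H_g>0\quad\text{on $\partial M$.}
\]
Proposition~\ref{prop:double} with $a=l$ provides $\hat g$ and $\hat\psi$ on the
double $X$, which is a closed connected spin manifold. The support of $\hat\psi$
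lies in $\{x\leq L\}\cup M^-$, and hence in the open set $U\coloneqq N\cup M^-$.

Let $E\coloneqq\Phi^*\Sigma^+$ and $F\coloneqq\Phi^*\Sigma^-$. Orthonormal bases of
the fibers of $\Sigma^\pm$ over the finite set $\Phi(N)$ give parallel unitary
trivializations of $E$ and $F$ over $N$. We use them to extend both bundles
trivially over $M^-$. Then $E$ and $F$ are flat over $U$, and they are identified
there by a parallel unitary isomorphism.

On $U$, we have $Q(\hat g,\hat\psi)\geq c>0$ and $\Curv^{E\oplus F}=0$. Near
$X\setminus U$, we have $\hat g=g$ and $\hat\psi=0$, so \eqref{eq:Llarull} yields
\[
  Q(\hat g,\hat\psi)\geq\frac{n^2}4\geq\frac n{n-1}\,|\Curv^{E\oplus F}| .
\]
Hence Proposition~\ref{prop:vanishing} applies. The form $\ch(E)-\ch(F)$ vanishes on
$M^-$ and equals the $n$-form $\Phi^*\omega$ on $M$. By \eqref{eq:AS} and
\eqref{eq:omega}, we conclude that
\[
  0=\ind D_E-\ind D_F=\int_M\Phi^*\omega=\pm2\deg(\Phi). \qedhere
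\]
\end{proof}

\section{Estimates of collars and bands}\label{sec:further}

In this section, we apply Section~\ref{sec:closing} with other coefficient bundles.
Nothing here is needed for Theorem~\ref{thm:neck}.

\begin{proof}[Proof of Theorem~\ref{thm:collar}]
After rescaling, we may assume $\kappa=1$. Suppose that $\{x<l'\}$ is a geodesic
collar of width $l'>l$ on which $\scal_g\geq n(n-1)$. Choose
$l<L<L'<\min(l',\pi/n)$, and define $r$ and $\psi$ as in \eqref{eq:psi}. Then
$\psi+\frac n2H_g>0$ on $\partial M$. Since $\scal_g>0$ on $M$ and $\psi=0$ on
$\{x\geq L\}$, the function $Q(g,\psi)$ is bounded below by some $c>0$. Apply
Proposition~\ref{prop:double} with $a=l$. The support of $\hat\psi$ lies in
$U\coloneqq\{x<L'\}\cup M^-$.

Let $\iota$ be the reflection of the double $X$. By modifying the normal coordinate
on $\partial M\times(-l',l')\subset X$, we find a smooth map $f\colon X\to X$
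homotopic to the identity which commutes with $\iota$ and collapses
$\partial M\times[-L',L']$ onto $\partial M$. Define $f'\coloneqq f$ on $M^-$ and
$f'\coloneqq\iota\circ f$ on $M$. Then $f'$ is smooth, $f'=f$ on $U$, and
$f'\circ\iota=f'$.

For a bundle $W\to X$ with $\ind D_W\neq0$, the bundles $E\coloneqq f^*W$ and
$F\coloneqq f'^*W$ coincide over $U$. We have $\ind D_E=\ind D_W\neq0$. On the other
hand, $\ind D_F=0$ by \eqref{eq:AS}, because $\iota^*F\cong F$ and $\iota$ reverses
the orientation. As $\hat g$, $c$, $f$ and $f'$ do not depend on $W$, we can choose
$W$ with curvature so small that $\frac n{n-1}|\Curv^{E\oplus F}|<c$. This
contradicts Proposition~\ref{prop:vanishing}.
\end{proof}

For bands, we attach cylinders instead of doubling. We use the following case of
Anghel's index theorem~\cite[Corollary~1.9]{An}. Let $Y$ be a complete
odd-dimensional spin manifold, separated into two sides by a closed hypersurface
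$P$. Let $\psi$ be a smooth real function which, outside a compact set, equals $m>0$
on one side and $-m$ on the other. Then $D_E+i\psi$ is Fredholm for every bundle
$E$, and its index is, up to sign, that of the Dirac operator of $P$ twisted by
$E|_P$. This extends to Lipschitz $\psi$, since a bounded change of $\psi$ on a
compact set is a relatively compact perturbation.

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Suppose that $\width(V,g)>l_-+l_+$. Choose $L_\pm\in(l_\pm,\pi/n)$ with
$L_-+L_+<\width(V,g)$, and $0<r<n/2$ with $r\tan(rL_\pm)>\frac n2\tan(nl_\pm/2)$. Put
\[
  \psi\coloneqq r\tan(ry),\qquad
  y\coloneqq\min\bigl(\dist_g(\,\cdot\,,\partial_-V)-L_-,\ L_+\bigr).
\]
Then $y=\pm L_\pm$ on $\partial_\pm V$, so $|\psi|+\frac n2H_g>0$ on $\partial V$.
Moreover, $Q(g,|\psi|)=Q(g,\psi)\geq c\coloneqq n^2/4-r^2$.

Apply Lemma~\ref{lem:blowup} to $|\psi|$, with $a$ so small that $\psi$ has no zeros
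on $\{x\leq a\}$. Let $Y$ be obtained by attaching half-infinite cylinders to
$\partial V$, and extend $v^{-2}g$ to a metric $\hat g$ on $Y$ which is a product
outside a compact set. Its scalar curvature is bounded, so we can truncate the
potential as in the proof of Proposition~\ref{prop:double}. After restoring the
sign of $\psi$, we obtain a Lipschitz function $\hat\psi$ on $Y$ which satisfies
$Q(\hat g,\hat\psi)\geq c$ and equals $\pm m$ on the cylinder attached to
$\partial_\pm V$.

Fix a smooth Lipschitz map $Y\to V$ which collapses the cylinders onto $\partial V$.
Pulling back a bundle of sufficiently small curvature gives $E\to Y$ with
$\frac n{n-1}|\Curv^E|\leq c/2$ and non-zero index over $\partial_-V$. For compactly
supported $u$, the estimate \eqref{eq:Friedrich} gives
\[
  \|(D_E\pm i\hat\psi)u\|^2
  \geq\|D_Eu\|^2+\int_Y\bigl(\hat\psi^2-|\dd\hat\psi|\bigr)|u|^2
  \geq\frac c2\,\|u\|^2 .
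\]
Since $Y$ is complete, $D_E$ is essentially self-adjoint, so $D_E+i\hat\psi$ and its
adjoint are both bounded below. Its index is therefore zero, which contradicts
Anghel's theorem.
\end{proof}

\end{document}
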